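\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\dt}{\delta}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Lift}{\mathrm{Lift}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
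\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{exmp}[subsubsection]{Example}

\begin{document}
\title{Canonical lifts beyond abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger and Gurney proved that an ordinary abelian scheme over a $p$-adic base $S$ lifts uniquely to a group with $\dt$-structure over $W(S)$. We determine all the flat, locally finitely presented group schemes for which this holds: a lift exists if and only if no geometric fibre contains $\alpha_p$, and it is then unique and functorial. We also dispense with the group law. The $\dt$-lifts of any smooth proper family of varieties are parametrised by an affine $S$-scheme, and we give a necessary and sufficient condition for them to be unique after every base change. Finally, the canonical lift of an abelian scheme is algebraisable even when there is no polarisation.
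\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$. The Serre--Tate canonical lift of an ordinary abelian variety over a perfect field is the only lift to the Witt vectors to which the Frobenius isogeny extends \cite[Appendix]{Messing}. Borger and Gurney \cite{BG} found the version of this statement for families. They showed that an ordinary abelian scheme over an arbitrary $p$-adic base $S$ has exactly one lift to $W(S)$ carrying a $\dt_{W(S)}$-structure compatible with the group law, and that this gives an equivalence of categories. They proved the same for ordinary finite locally free commutative $p$-groups.

In this paper we find out how far their theorem extends. For groups the answer is complete. Call a group scheme \emph{ordinary} if it is flat and locally of finite presentation and none of its geometric fibres has a subgroup isomorphic to $\alpha_p$.

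\begin{thmx}\label{thm:A}
Let $G$ be a flat group scheme locally of finite presentation over $S$. Then $G$ lifts to a flat $\dt_{W(S)}$-group scheme over $W(S)$ if and only if it is ordinary, and the lift is then unique up to unique isomorphism. Moreover, restriction to $S$ is an equivalence from the category of all flat, locally finitely presented $\dt_{W(S)}$-group schemes to the category of ordinary group schemes over $S$.
\end{thmx}

Precise definitions are in section~\ref{sec:witt}. Informally, $S$ is a scheme on which $p$ is nilpotent, or a colimit of such schemes; $W(S)$ is the ind-object $\colim_nW_n(S)$; and a $\dt$-structure is a refinement of a Frobenius lift which remains useful when there is $p$-torsion.

The group $G$ need not be commutative, smooth, proper, affine or separated. For instance, the theorem applies to semi-abelian schemes whose fibres have ordinary abelian part, however the toric rank varies, and to semistable N\'eron models with ordinary reduction, component groups included. The method also lifts equivariant compactifications, such as generalised elliptic curves and stable semiabelic schemes (theorem~\ref{thm:actions}). It even gives a formula. If $G$ is smooth, with formal group $\wh G$, then the structure sheaf of its lift to $W_n(S)$ is the subalgebra of $W_n(\sO_G)$ generated by the Teichm\"uller representatives of the \'etale-local eigenfunctions of $\wh G[p^n]$.

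The second result removes the group law. By a \emph{$\dt$-lift} of a flat $S$-scheme we mean a flat lift to $W(S)$ together with a $\dt_{W(S)}$-structure. On a smooth variety over an algebraically closed field of characteristic $p$, write $\Theta$ for the tangent sheaf and $\sB=F_*\sO/\sO$.

\begin{thmx}\label{thm:B}
Let $X$ be a smooth proper $S$-scheme with geometrically connected fibres. Then $\dt$-lifts of $X$ have no non-trivial automorphisms, and the functor sending $S'\to S$ to the set of isomorphism classes of $\dt$-lifts of $X_{S'}$ is represented by an affine morphism $\Lift(X)\to S$. Further:
\begin{enumerate}
\item This morphism is a monomorphism if and only if $H^0(X_s,\Theta\otimes\sB)=0$ for every geometric fibre $X_s$ which has a $\dt$-lift.
\item It is a closed immersion if $H^0(X_s,\Theta\otimes\sB)=0$ for all $s$.
\item It is an isomorphism if in addition $H^1(X_s,\Theta\otimes\sB)=0$ for all $s$.
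\end{enumerate}
\end{thmx}

In particular, $\dt$-lifts satisfy fpqc descent on $S$, although $W$ does not preserve flat covers. Part (iii) shows that the canonical lift of an ordinary abelian scheme is its only $\dt$-lift as a scheme. It also applies to families of \'etale quotients of ordinary abelian varieties, whose lifts have a universal property (theorem~\ref{thm:universal}), and to certain ruled varieties (example~\ref{ex:ruled}). We do not claim that the vanishing of $H^1$ is necessary in (iii), and we do not classify the varieties satisfying these conditions.

Let us compare these results with earlier work. Canonical lifts of families of elliptic curves were constructed in \cite{BG0} from a Frobenius lift on the moduli space. The proof in \cite{BG} goes through $p$-divisible groups and the Serre--Tate theorem. We use neither for theorems \ref{thm:A} and \ref{thm:B}. Over a perfect field, the obstruction groups $H^i(\Theta\otimes\sB)$ are due to Nori and Srinivas \cite[Appendix]{MS}, and so is the existence and uniqueness of a lift when they vanish for $i=0,1$. Their theory has been developed further, still over a field, by Achinger--Witaszek--Zdanowicz \cite{AWZ} and Ishizuka--Shimomoto \cite{IS}. The canonical lifts of Calabi--Yau varieties in \cite{AZ} and \cite{BT} are of a different nature, since in general they carry no Frobenius lift.

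The introduction of \cite{BG} points out that the Nori--Srinivas method runs into difficulty over a general base, where the kernel of $W_{n+1}\to W_n$ is not principal. We get around this by refining the Verschiebung filtration by powers of $p$. On the graded pieces of the refined filtration, $\dt$ is inverse to $V$, and this replaces division by $p$. Representability then follows from an algebraic form of Kuranishi's method.

Theorem \ref{thm:A} needs another idea, because a non-proper scheme usually has many $\dt$-lifts. Translation by $\wh G$ grades $\sO_G$, and the relative Frobenius turns out to be bijective in a graded sense. We prove that such algebras lift uniquely. This is a graded analogue of Kato's lifting of relatively perfect schemes \cite{Kato}. The construction is a variant of the graded Witt vectors used by topologists (see \cite{Bauer}) and of the integral-weight part of the Witt vectors of a polynomial ring \cite{LZ}.

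In the last section we remove the polarisation from the algebraisation theorem of Borger and Gurney \cite[Theorem C]{BG}. The proof reduces to their theorem by patching.

\begin{thmx}\label{thm:C}
Let $R$ be a ring in which $p$ is nilpotent, and let $A$ be any ordinary abelian scheme over $R$. Then its canonical lift algebraises uniquely to an abelian scheme over $\Spec(W(R))$. This is the only lift of $A$ to an abelian scheme over $\Spec(W(R))$ with a $\dt_{W(R)}$-structure compatible with the group law.
\end{thmx}

\section{$\dt$-lifts and Witt vectors}\label{sec:witt}

This section fixes the notation, which follows \cite{BG}, and introduces the filtration on which theorems \ref{thm:A} and \ref{thm:B} depend.

\subsection{Witt vectors}
A $p$-adic base is an \'etale sheaf $S$ on affine schemes lying over $\mathrm{Spf}(\bZ_p)$. By a scheme over $W(S)$ we mean a family of schemes over the rings $W_n(R)$, for all $n$ and all $\Spec(R)\to S$, compatible with base change. Our assertions are compatible with base change and the objects in them are unique up to unique isomorphism, so it suffices to treat affine $S$.

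From now on $S=\Spec(R)$, and $r\geq1$ satisfies $p^rR=0$. A bar denotes reduction modulo $p$, a superscript $(i)$ denotes base change along the $i$-th power of the Frobenius of $\bar R$, and
\[
R_j=p^jR/p^{j+1}R .
\]
The letter $k$ denotes an algebraically closed field of characteristic $p$.

The ring $W_n(A)$ consists of the Witt vectors $(a_0,\dots,a_n)=\sum V^i[a_i]$ of length $n+1$. We always use the traditional Witt components. If $A$ is an $R$-algebra, the kernel of $W_n(A)\to A$ is nilpotent \cite[2.2.1]{BG}. The operator $\dt$ on $W(A)$ is the natural one satisfying $F(x)=x^p+p\dt(x)$. It induces maps $W_{n+1}(A)\to W_n(A)$, and we have
\begin{gather}
V^i[a]\cdot V^j[b]=p^iV^j[a^{p^{j-i}}b]\qquad(i\leq j),\label{eq:product}\\
\dt[a]=0,\qquad \dt(Vz)=z-p^{p-2}V(z^p).\label{eq:deltaV}
\end{gather}

\subsection{$\dt$-lifts}
A \emph{$\dt$-tower} is a projective system of $W_n(R)$-algebras $C_n$ with surjective transition maps, together with compatible maps $\dt\colon C_{n+1}\to C_n$ extending those of $(W_n(R))$, such that $x\mapsto(x,\dt x)$ is a ring homomorphism $C_{n+1}\to W_1(C_n)$. The rings $W_n(A)$ form a $\dt$-tower. If $(C_n)$ is a $\dt$-tower and $\Gamma$ is an abelian group, then the group rings $C_n[\Gamma]$ form one, with $\dt(e^\gamma)=0$ for the basis elements $e^\gamma$. By the universal property of Witt vectors \cite[1.1--1.3]{BG}, there is a unique morphism of $\dt$-towers
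\[
\rho\colon C_n\longrightarrow W_n(C_0)
\]
which is the identity for $n=0$.

A \emph{$\dt$-lift} $\wt X$ of a flat $R$-scheme $X$ is a compatible family of flat $W_n(R)$-schemes $X_n$, with $X_0=X$, whose structure sheaves $\sO_n$ are given the structure of a $\dt$-tower. Isomorphisms of $\dt$-lifts are required to induce the identity on $X$. By \cite[2.3.1]{BG}, applied to affine open subsets, the tower structure is the same thing as a $\dt_{W(S)}$-structure on $\colim_nX_n$ in the sense of that paper. We can form products and base changes of $\dt$-lifts, and a \emph{$\dt$-group} is a group object among them.

The $X_n$ all have the same \'etale site, and $\dt$ extends uniquely to it by the lifting property of \'etale maps. Conversely, a sheaf of flat $W_n(R)$-algebras on this site which reduces to $\sO_X$ defines a scheme, being a successive square-zero extension by quasi-coherent sheaves. We will use freely that a map of flat modules which is bijective modulo a nilpotent ideal is bijective, and that smoothness and local finite presentation pass to flat lifts along nilpotent thickenings.

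\subsection{A filtration of the Witt vectors}
For $l=ir+j$ with $0\leq j<r$, and an $R$-algebra $A$, put
\[
I_l(A)=\{(a_0,a_1,\dots)\in W(A)\mid a_0=\dots=a_{i-1}=0,\ a_i\in p^jA\}.
\]
Thus $W(A)/I_1(A)=\bar A$, $W(A)/I_{(n+1)r}(A)=W_n(A)$ and $VI_l(A)=I_{l+r}(A)$. We abbreviate $I_l(R)$ to $I_l$.

\begin{lemm}\label{lem:filtration}
Let $A$ be a flat $R$-algebra and let $l=ir+j$.
\begin{enumerate}
\item The $I_l(A)$ are ideals, $I_1(A)I_l(A)\subset I_{l+1}(A)$, and the $i$-th component identifies $\gr^lW(A)$ with $R_j\otimes_{\bar R}\bar A$.
\item The multiplication map $\gr^lW(R)\otimes_{W(R)}\bar A\to\gr^lW(A)$ is the tensor product of $R_j$ with the relative Frobenius $\bar A^{(i)}\to\bar A$.
\item For $x\in W(A)$ and $z\in I_l(A)$ we have
\begin{equation}\label{eq:shift}
\dt(x+Vz)\equiv\dt(x)+z\pmod{I_{l+r}(A)}.
\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
The $i$-th component identifies $V^iW(A)/V^{i+1}W(A)$ with $A$. A Witt vector $x$ acts on it by its $i$-th ghost component, which is $x_0^{p^i}$ modulo $p$. This gives (i) and (ii). By the addition rule for $\dt$, the element $\dt(x+Vz)-\dt(x)-\dt(Vz)$ is a multiple of $Vz$. Since $Vz$ and $V(z^p)$ lie in $I_{l+r}(A)$, part (iii) follows from \eqref{eq:deltaV}.
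\end{proof}

\begin{lemm}\label{lem:flat}
Let $L$ be a $W(R)/I_m$-module with submodules $L=L^0\supset\dots\supset L^m=0$ such that $I_lL\subset L^l$ and $I_lL^1\subset L^{l+1}$. Suppose that $L/L^1$ is flat over $\bar R$ and that the maps
\[
\gr^lW(R)\otimes L/L^1\longrightarrow L^l/L^{l+1}\qquad(l<m)
\]
are bijective. Then $L$ is flat and $L^l=I_lL$.
\end{lemm}
\begin{proof}
Surjectivity gives $L^l=I_lL$ by descending induction. The flatness of $L/L^{l+1}$ over $W(R)/I_{l+1}$ then follows by induction on $l$, using the local criterion of flatness for the square-zero ideal $I_l/I_{l+1}$.
\end{proof}

\section{$\dt$-structures and gradings}

The aim of this section is theorem~\ref{thm:equivariant}, which lifts any scheme on which a multiplicative formal group acts in a sufficiently transitive way. Most of the work is in the affine case.

\subsection{Perfect gradings}
Let $M$ be a finitely generated $\bZ_p$-module and put $M_N=M/p^NM$. An \emph{$M$-grading} on an algebra is a family of $M_N$-gradings, each induced by the next, with the base ring in degree zero. We regard the elements of $M_N$ as cosets in $M$. So an $M$-graded $R$-algebra $A$ has a direct summand $A_c$ for each open and closed subset $c\subset M$.

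If $c\in M_N$, then the set $pc$ is a coset of $p^{N+1}M$. Decomposing an element of $\bar A_c$ according to the $M_{N+1}$-grading, we see that its $p$-th power lies in $\bar A_{pc}$. Hence the relative Frobenius induces maps
\begin{equation}\label{eq:gradedfrob}
\bar A_c^{(1)}\longrightarrow\bar A_{pc}.
\end{equation}
We say that $A$ is \emph{perfect of level $N$} if it is flat over $R$, the module $p^NM$ is torsion free, and \eqref{eq:gradedfrob} is bijective for all $c\in M_N$.

In that case multiplication by $p$ is injective on each $c\in M_N$. So \eqref{eq:gradedfrob} is the direct sum of the corresponding maps for the smaller cosets contained in $c$. It follows that $A$ is perfect of every larger level, and then that
\begin{equation}\label{eq:iterated}
\bar A_c^{(i)}\longrightarrow\bar A_{p^ic}\quad\text{is bijective for all $i\geq0$ and $c\in M_N$.}
\end{equation}

A \emph{graded $\dt$-lift} of $A$ is a $\dt$-lift $(A_n)$, with compatible $M$-gradings lifting that of $A$, such that the coactions $A_n\to A_n[M_N]$ are morphisms of $\dt$-towers for all $N$.

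\subsection{Lifting perfect graded algebras}

\begin{lemm}\label{lem:normalform}
Let $A$ be a ring graded by an abelian group $\Gamma$, and let $\Sigma_0,\dots,\Sigma_n\subset\Gamma$ satisfy $p\Sigma_i\subset\Sigma_{i+1}$. Let $L\subset W_n(A)$ be the subgroup generated by the $V^i[a]$ with $a$ homogeneous of degree in $\Sigma_i$. Then the $i$-th graded piece of $L$ for the Verschiebung filtration is $\bigoplus_{\theta\in\Sigma_i}A_\theta$.
\end{lemm}
\begin{proof}
By induction along the filtration, each element of $W_n(A)$ has a unique normal form $\sum_{i,\theta}V^i[a_{i,\theta}]$ with $a_{i,\theta}\in A_\theta$. It suffices to show that only terms with $\theta\in\Sigma_i$ occur for elements of $L$. For $b_1,\dots,b_s\in A_\theta$ we have
\[
\sum_t\pm V^i[b_t]=V^i\Big[\sum_t\pm b_t\Big]+\sum_{m\geq1}V^{i+m}[P_m(b_1,\dots,b_s)],
\]
where $P_m$ is a homogeneous integral polynomial of degree $p^m$. If $\theta\in\Sigma_i$, then $P_m(b)$ has degree $p^m\theta\in\Sigma_{i+m}$. Applying this for $i=0,\dots,n$ in turn brings any sum of generators and their negatives to a normal form of the required kind.
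\end{proof}

Let $A$ be perfect of level $N$. Given $n$, choose $N'\geq N+n$. For $c\in M_N$ let $\Sigma_i(c)$ be the image of $p^ic$ in $M_{N'}$, and let $L_{n,c}\subset W_n(A)$ be the subgroup given by the lemma. Its graded pieces are $A_c,A_{pc},\dots,A_{p^nc}$. Increasing $N'$ gives a subgroup of $L_{n,c}$ with the same graded pieces, so $L_{n,c}$ is independent of $N'$. Put
\[
A^\can_n=\bigoplus_{c\in M_N}L_{n,c}\,e^c\ \subset\ W_n(A)[M_N].
\]

\begin{prop}\label{prop:existence}
The $A_n^\can$ form a graded $\dt$-lift of $A$, independent of $N$.
\end{prop}
\begin{proof}
For $i\leq j$ we have $p^{j-i}\Sigma_i(c)+\Sigma_j(c')=\Sigma_j(c+c')$. So $L_{n,c}L_{n,c'}\subset L_{n,c+c'}$ by \eqref{eq:product}. Also $L_{n,0}$ contains the image of $W_n(R)$. Hence $A_n^\can$ is a subalgebra, and $A_0^\can=A$.

Filter $L_{n,c}$ by its intersections with the images of the $I_l(A)$. For $l=ir+j$ the graded piece is $R_j\otimes\bar A_{p^ic}$. By lemma~\ref{lem:filtration} and \eqref{eq:iterated}, the hypotheses of lemma~\ref{lem:flat} hold. Therefore $L_{n,c}$ is flat over $W_n(R)$, and the surjection $L_{n,c}\to L_{n-1,c}$ has kernel $I_{nr}L_{n,c}$. So $(A_n^\can)$ is a flat lift of $A$.

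Stability under $\dt$ may be checked on the generators $V^i[a]e^c$. Let $c_1\in M_N$ be the coset containing $pc$, so that $\dt(xe^c)=\dt(x)e^{c_1}$. By \eqref{eq:product} and \eqref{eq:deltaV}, the element $\dt(V^i[a])$ is zero if $i=0$, and otherwise it lies in $V^{i-1}[a]+\bZ V^i[a^p]$. It belongs to $L_{n-1,c_1}$ because $\Sigma_i(c)\subset\Sigma_{i-1}(c_1)$ and $p\Sigma_i(c)\subset\Sigma_i(c_1)$.

The coaction for the $M_N$-grading is the restriction of $xe^c\mapsto xe^c\otimes e^c$, which commutes with $\dt$. Finally, the projection $W_n(A)[M_{N+1}]\to W_n(A)[M_N]$ maps the lift constructed at level $N+1$ to the one constructed at level $N$. This is an isomorphism because both are flat lifts of $A$. So we obtain compatible gradings of all levels.
\end{proof}

\begin{prop}\label{prop:mapping}
Let $A$ be a perfect $M$-graded algebra, and let $(B_n)$ be a graded $\dt$-lift of an $M'$-graded algebra $B$. Let $f\colon B\to A$ be an $R$-algebra map which is graded with respect to a homomorphism $u\colon M'\to M$.
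\begin{enumerate}
\item There is exactly one morphism of $\dt$-towers $B_n\to A_n^\can$ which lifts $f$ and is graded with respect to $u$.
\item Every graded $\dt$-lift of $A$ is uniquely isomorphic to $(A_n^\can)$.
\item If $B$ is perfect, the morphism in \textup{(i)} depends only on $f$, and not on $u$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Consider the composite of morphisms of $\dt$-towers
\[
B_n\longrightarrow B_n[M'_N]\stackrel{\rho}{\longrightarrow}W_n(B)[M'_N]\longrightarrow W_n(A)[M_N].
\]
It sends an element $x$ of degree $c\in M'_N$ to
\begin{equation}\label{eq:formula}
W_n(f)(\rho(x))\,e^{u(c)}.
\end{equation}
Suppose that $x$ is homogeneous of degree $\psi\in M'_{N'}$, and write $\rho(x)=(b_0,\dots,b_n)$. Apply the naturality of $\rho$ to the coaction $B_n\to B_n[M'_{N'}]$. Since $\rho(xe^\psi)=\rho(x)[e^\psi]$ has components $b_ie^{p^i\psi}$, we find that $b_i$ has degree $p^i\psi$. Therefore \eqref{eq:formula} lies in $A_n^\can$. The construction is compatible with increasing $N$, so the resulting lift of $f$ is graded.

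The map $\rho$ for $(A_n^\can)$ is the restriction of the augmentation $W_n(A)[M_N]\to W_n(A)$. So, by the naturality of $\rho$ again, any graded morphism of $\dt$-towers lifting $f$ is given by \eqref{eq:formula}.

(ii) Apply (i) to the identity. The resulting map is an isomorphism by flatness.

(iii) Choose a level $N$ which works for both algebras. By (ii) we have $B_n=B_n^\can$. By Nakayama's lemma, this is spanned over $W_n(R)$ by the elements $[b]e^c$ with $b\in B_c$ homogeneous for $M'_{N'}$. Such an element is sent to $[f(b)]e^{u(c)}$. Either this is zero, or $u(c)$ is determined as the degree of $f(b)$.
\end{proof}

\subsection{Actions of multiplicative formal groups}
By a \emph{multiplicative formal group} over $R$ we mean a commutative group functor $T=\colim_NT_N$ such that $T_N=T[p^N]$ is finite locally free and of multiplicative type. It need not be formally smooth. The characters of $T_N$ form a finite locally constant \'etale sheaf $M_N$. At a geometric point $s$, the limit of the stalks is a finitely generated $\bZ_p$-module $M_s$. The group $T$ has a unique multiplicative lift $\wt T$ to $W(S)$. We give each $\wt T_N$ its \emph{standard} $\dt$-structure, for which $\dt$ vanishes on characters.

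Let $T$ act on a flat $R$-scheme $X$. The identity section of $T_N$ is a nilpotent immersion, so the action lifts uniquely to every \'etale $X$-scheme. It therefore amounts to compatible gradings of the \'etale sheaf $\sO_X$ by the sheaves $M_N$. We call the action \emph{perfect} if, for some $N$, all the \'etale stalks of $\sO_X$ are perfect of level $N$. The bijectivity of \eqref{eq:gradedfrob} can equally be tested on the affine \'etale $X$-schemes on which $M_{N+1}$ is constant. Hence products and base changes of perfect actions are perfect.

\begin{lemm}\label{lem:fibres}
Suppose that $X$ is flat and locally of finite presentation. If the actions on its geometric fibres are all perfect of level $N$, then so is the action on $X$.
\end{lemm}
\begin{proof}
We may assume that $X=\Spec(A)$ and that $M_{N+1}$ is constant on $X$. The $p^m$-th powers in $\bar A$ have degree zero in $M_m$, for $m\leq N+1$. So the source and target of \eqref{eq:gradedfrob} are direct summands of $\bar A^{(1)}$ and $\bar A$ as modules over $\bar A^{(N+1)}$. They are therefore finitely presented over this ring and flat over $\bar R$. A linear map between such modules is bijective if it is bijective on geometric fibres.
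\end{proof}

An \emph{equivariant $\dt$-lift} of $X$ is a $\dt$-lift $\wt X$ with an action of $\wt T$, lifting that of $T$, such that the maps $\wt T_N\times\wt X\to\wt X$ are $\dt$-morphisms. Its stalks are graded $\dt$-lifts.

For non-commutative groups we need a weak form of equivariance. Suppose that $T$ acts on $X$ and $T'$ acts on $Y$. Call $f\colon X\to Y$ \emph{graded} if there is a homomorphism $v\colon T_X\to T'_X$ over $X$ such that
\[
f(tx)=v_x(t)f(x)
\]
on points. Equivalently, $f$ respects the gradings through a compatible family of maps of sheaves $u\colon M'_N|_X\to M_N|_X$. The same definition applies to morphisms of equivariant lifts. Composites and products of graded morphisms are graded, and so are projections and diagonals.

\begin{theo}\label{thm:equivariant}
A scheme with a perfect action has an equivariant $\dt$-lift. If $\wt X$ and $\wt Y$ are equivariant $\dt$-lifts of schemes with perfect actions, then each graded morphism $X\to Y$ lifts to exactly one graded $\dt$-morphism $\wt X\to\wt Y$.
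\end{theo}
\begin{proof}
Let $\sO_n\subset W_n(\sO_X)[M_N]$ be the \'etale subsheaf generated by the local sections $V^i[a]e^c$ used to define $A_n^\can$. The conditions on these sections involve only $M_{N+n}$, which is locally constant. So the stalks of $\sO_n$ are the rings $(\sO_{X,x})^\can_n$, and $(\sO_n)$ is an equivariant $\dt$-lift by proposition~\ref{prop:existence}.

Formula \eqref{eq:formula} makes sense for sheaves, and its properties can be checked on stalks. So proposition~\ref{prop:mapping} shows first that every equivariant $\dt$-lift is isomorphic to this one, and then that graded morphisms lift uniquely.
\end{proof}

\section{Ordinary group schemes}

In this section $G$ is a flat group scheme locally of finite presentation over $R$. Its formal group $\wh G$ is the normal subgroup functor of points which become trivial modulo a nilpotent ideal. We show that theorem~\ref{thm:equivariant} applies to $G$ when it is ordinary, and that $G$ must be ordinary if it is to lift.

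\subsection{The formal group of an ordinary group}

\begin{lemm}\label{lem:artin}
Suppose that $R$ is an Artinian local ring with residue field $k$ and that $G$ is ordinary. Then the completed local ring of $G$ at the identity is isomorphic, as a topological Hopf algebra, to $R[[M]]=\lim_NR[M_N]$ for a finitely generated $\bZ_p$-module $M$. The isomorphism is determined by its reduction to $k$.
\end{lemm}
\begin{proof}
First let $R=k$. The kernels of the iterated Frobenius maps of $G$ are finite connected groups containing no $\alpha_p$, so they are diagonalisable \cite[IV, \S3, 3.7]{DG}. Their union is $\wh G$. On a diagonalisable group, the $N$-th Frobenius kernel is the $p^N$-torsion. So the character groups satisfy $M_N=M_{N+1}/p^N$, and we take $M=\lim M_N$.

In general, let $\mathfrak m$ be the maximal ideal of $R$. The completed local ring is flat and pseudocompact over $R$, hence topologically free. Its continuous dual $D$ is therefore a bialgebra which is free over $R$, and $D/\mathfrak mD$ is the algebra $C(M,k)$ of locally constant functions on $M$.

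Every idempotent of $C(M,k)$ lifts to an idempotent $\epsilon\in D$. The modules $\epsilon D(1-\epsilon)$ and $(1-\epsilon)D\epsilon$ are direct summands of $D$ which vanish modulo $\mathfrak m$. So they vanish, and $\epsilon$ is central. These idempotents span $D$ by Nakayama's lemma. Thus $D$ is commutative and idempotents lift uniquely. We obtain an algebra map $C(M,R)\to D$, which is an isomorphism by flatness. It respects the comultiplication, since the coproduct of an idempotent is an idempotent and so is determined by its reduction. Now dualise.
\end{proof}

\begin{prop}\label{prop:formal}
If $G$ is ordinary, then $\wh G$ is a multiplicative formal group, and its action on $G$ by left translation is perfect.
\end{prop}
\begin{proof}
If $J$ is a square-zero ideal in an $R$-algebra $C$, then the kernel of $G(C)\to G(C/J)$ is a $C$-module. So every point of $\wh G$ has $p$-power order. For the first assertion it therefore suffices to show that
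\[
T_N=\{g\in\wh G\mid g^{p^N}=e\}
\]
is a finite locally free subgroup of multiplicative type near any given $s\in S$.

Only the germ of $G$ along the identity section matters. Near $s$ this germ, with its group operations and their axioms, is described by finitely many finitely presented affine schemes and morphisms. So it descends to a flat germ over a noetherian subring. The argument that follows, including lemma~\ref{lem:artin}, uses only the germ and the ordinarity of its fibre at $s$. We may therefore assume that $R$ is noetherian.

Let $Z$ be the subscheme defined by $g^{p^N}=e$ in a neighbourhood of $e(s)$. Choose a flat local map $\sO_{S,s}\to R'$, with $R'$ complete noetherian local and with algebraically closed residue field. By lemma~\ref{lem:artin}, applied to the Artinian quotients of $R'$, the completed local ring of $Z_{R'}$ at the identity is $R'[M_N]$. This ring is flat over $R'$ and its augmentation ideal is nilpotent. Hence, near $e(s)$, the scheme $Z$ is flat over $R$ and the ideal of the identity section is nilpotent.

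After shrinking $S$ and $Z$, it follows that $Z$ is finite locally free and represents $T_N$. That $Z$ is stable under multiplication, and that it is commutative, are closed conditions on $Z\times Z$. They hold over $R'$, and so they hold near $s$. Finally, the Cartier dual of $Z$ is \'etale at $s$, and hence near $s$.

For the second assertion, note that $M_s$ has rank $\dim G_s$. So $p^NM_s$ is torsion free exactly when $p^NM_s/p^{N+1}M_s$ has dimension $\dim G_s$. Both dimensions are locally constant in $s$. By quasi-compactness there is an $N$ such that $p^NM_s$ is torsion free for all $s$.

By lemma~\ref{lem:fibres} we may now take $R=k$. The bijectivity of \eqref{eq:gradedfrob} can be checked after completion at the closed points of $G$. Right translations commute with the action, so it is enough to consider the identity. There the map is $k[[c]]\to k[[pc]]$, induced by multiplication by $p$, and $p\colon c\to pc$ is a homeomorphism.
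\end{proof}

\subsection{$\dt$-structures on group schemes}\label{sec:xi}
Let $\wt X$ be a $\dt$-lift of a scheme $X$ over $k$. For a local section $x$ of $\sO_1$, consider the form $\bar x^{p-1}d\bar x+d\dt(x)$ on $X$. The rules for $\dt$ show that this is additive in $x$ and satisfies the Frobenius-twisted Leibniz rule. It vanishes on $W_1(k)$ and on $p\sO_1$. It therefore defines a $p$-linear map
\[
\xi\colon\Omega_{X/k}\longrightarrow\Omega_{X/k},\qquad \xi(d\bar x)=\bar x^{p-1}d\bar x+d\dt(x),
\]
which commutes with pull-back by $\dt$-morphisms. This is the familiar operator $d\varphi/p$. Note that it requires no smoothness.

\begin{prop}\label{prop:necessary}
If $G$ lifts to a flat $\dt$-group, then it is ordinary.
\end{prop}
\begin{proof}
By base change we may assume that $R=k$. For every $k$-derivation $D$ of $\sO_G$ and every $1$-form $\omega$ we have
\begin{equation}\label{eq:cartier}
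\langle\xi\omega,D^p\rangle-D^{p-1}\langle\xi\omega,D\rangle=\langle\omega,D\rangle^p.
\end{equation}
Indeed, both sides are $p$-linear in $\omega$, so we may take $\omega=dx$. The exact term of $\xi(dx)$ contributes zero. What remains is Hochschild's identity $x^{p-1}D^px-D^{p-1}(x^{p-1}Dx)=(Dx)^p$ \cite{Hochschild}.

Let $m,p_1,p_2\colon G\times G\to G$ be the multiplication and the projections. A form $\omega$ is left invariant if and only if $m^*\omega-p_2^*\omega$ lies in $p_1^*\Omega_G$. All three maps lift to $\dt$-morphisms, so $\xi$ preserves left-invariant forms. If $D$ and $\omega$ are left invariant, then $\langle\xi\omega,D\rangle$ is constant, and \eqref{eq:cartier} becomes
\[
\langle\xi\omega,D^p\rangle=\langle\omega,D\rangle^p.
\]
So $D^p=0$ implies $D=0$. But a subgroup $\alpha_p$ would provide a non-zero left-invariant derivation with $D^p=0$.
\end{proof}

Let $\wt G=(G_n)$ be a flat $\dt$-group lifting $G$. Then each $G_n$ is ordinary over $W_n(R)$. By proposition~\ref{prop:formal}, the formal groups of the $G_n$ constitute the unique multiplicative lift $\wt T$ of $T=\wh G$.

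\begin{lemm}\label{lem:subgroup}
The inclusions $\wt T_N\to\wt G$ are $\dt$-morphisms for the standard $\dt$-structure on $\wt T_N$. Hence left translation makes $\wt G$ an equivariant $\dt$-lift of $G$.
\end{lemm}
\begin{proof}
For a $W_n(R)$-algebra $C$, the two $\dt$-structures give two natural homomorphisms $\wt T_N(C)\to\wt G(W_1(C))$. We must show that they agree. They agree modulo the nilpotent kernel of $W_1(C)\to C$. So both take values in the commutative group $\wt T(W_1(C))$, and their ratio is a homomorphism. By considering the universal point, we see that the ratio takes values in $\wt T_{N'}(W_1(C))$ for some $N'$ independent of $C$.

After an \'etale base change, $T_N$ and $T_{N'}$ are diagonalisable. Composing the ratio with a character of $\wt T_{N'}$ gives a homomorphism $t\mapsto1+V[y(t)]$ into $W_1(C)^\times$. Here $y\in W_n(R)[M_N]$ satisfies
\[
\Delta(y)=y\otimes1+1\otimes y+p\,y\otimes y .
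\]
If the coefficients of $y$ are divisible by $p^j$, then $y$ is primitive modulo $p^{j+1}$. Comparing the coefficients of $e^\chi\otimes e^\chi$ shows that they are divisible by $p^{j+1}$. Since $p$ is nilpotent in $W_n(R)$, we conclude that $y=0$.
\end{proof}

\section{Canonical lifts of ordinary group schemes}

\subsection{Canonical lifts}

\begin{proof}[Proof of theorem \ref{thm:A}]
Ordinarity is necessary by proposition~\ref{prop:necessary}. Suppose that $G$ is ordinary. By proposition~\ref{prop:formal} and theorem~\ref{thm:equivariant}, it has a $\dt$-lift $\wt G$ which is equivariant for left translation. For points $t,t'$ of $\wh G$ and $g,g'$ of $G$ we have
\begin{equation}\label{eq:twist}
(tg)(t'g')=(t\cdot gt'g^{-1})\,gg',\qquad(tg)^{-1}=(g^{-1}t^{-1}g)\,g^{-1}.
\end{equation}
Since $\wh G$ is commutative and normal, the multiplication and inversion of $G$ are graded. So is the identity section, where $S$ carries the action of the trivial group. All three therefore lift to graded $\dt$-morphisms. The group axioms are equalities between graded $\dt$-morphisms which hold over $S$, so they hold over $W(S)$ by theorem~\ref{thm:equivariant}. This proves existence.

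Now let $\wt G$ and $\wt H$ be any flat $\dt$-groups lifting ordinary groups $G$ and $H$. By lemma~\ref{lem:subgroup} they are equivariant $\dt$-lifts. Their multiplication maps are graded by \eqref{eq:twist}. Any homomorphism, over $S$ or over $W(S)$, is graded, because it restricts to a homomorphism of formal groups.

So, by theorem~\ref{thm:equivariant}, a $\dt$-homomorphism $\wt G\to\wt H$ is determined by its restriction to $S$. Conversely, a homomorphism $f\colon G\to H$ lifts to a graded $\dt$-morphism $\wt f$. The maps $\wt f\circ m$ and $m\circ(\wt f\times\wt f)$ are graded $\dt$-morphisms with the same restriction to $S$, so $\wt f$ is a homomorphism. Thus restriction is fully faithful. This includes the uniqueness of the lift.
\end{proof}

We call $\wt G$ the canonical lift of $G$. An abelian variety is ordinary exactly when it contains no $\alpha_p$, so by uniqueness this agrees with the lift in \cite{BG}. If $G$ is smooth, then the $M_s$ are torsion free and we may take $N=0$. This gives the formula in the introduction.

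\begin{rema}
Some finiteness hypothesis is needed. For every $c\in p\bZ_p$, the map $x\mapsto cx$ is a Frobenius lift on the divided power Hopf algebra $\bZ_p[x^m/m!\mid m\geq1]$. The resulting $\dt$-groups all lift the same group scheme over $\bF_p$. They are pairwise non-isomorphic, because $c$ is the eigenvalue of the Frobenius lift on the primitive elements.
\end{rema}

\subsection{Degenerations}

\begin{theo}\label{thm:actions}
Let a smooth ordinary group scheme $G$ act on a flat $S$-scheme $X$ of finite presentation. Suppose that each geometric fibre of $X$ is seminormal and has finitely many orbits, all with smooth stabilisers. Then $X$ has a $\dt$-lift on which $\wt G$ acts by a $\dt$-morphism lifting the given action. The lift with its action is unique up to unique isomorphism.
\end{theo}
\begin{proof}
We claim that the action of $\wh G$ is perfect of level $0$. By lemma~\ref{lem:fibres} we may take $R=k$. Let $\Spec(A)$ be an open subset of $X$. The map $A^{(1)}\to A_{pM}$ is injective because $A$ is reduced.

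An element $f\in A_{pM}$ is invariant under the Frobenius kernel of $G$, and so it is killed by the Lie algebra. The Lie algebra spans the tangent bundle of each orbit, so $f$ restricts to a $p$-th power on each orbit. Hence
\[
A\longrightarrow(A[z]/(z^p-f))_{\mathrm{red}}
\]
is finite, bijective on spectra and trivial on residue fields. By seminormality it is an isomorphism. So $f$ is a $p$-th power, which proves the claim.

The action map $G\times X\to X$ is graded, by the first formula in \eqref{eq:twist}. So theorem~\ref{thm:equivariant} gives a lift with an action of $\wt G$. Any other such lift is an equivariant $\dt$-lift by lemma~\ref{lem:subgroup}, and its action map is graded. Uniqueness follows from the same theorem.
\end{proof}

The hypotheses hold for generalised elliptic curves without supersingular fibres. They also hold for Alexeev's stable semiabelic schemes \cite{Alexeev}, provided the abelian parts of the fibres of the acting group are ordinary.

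\section{Canonical lifts of smooth proper schemes}

We now prove theorem~\ref{thm:B}. A $\dt$-lift of a smooth scheme $X$ turns out to be a subsheaf of $W(\sO_X)$, and we construct it one step of the filtration at a time.

\subsection{Partial lifts}
Let $X$ be smooth over $R$. Put $\Lambda_l=W(R)/I_l$ and $\sW_l=W(\sO_X)/I_l(\sO_X)$. By \eqref{eq:shift}, $\dt$ induces maps $\sW_{l+r}\to\sW_l$. We identify the topological spaces of the schemes $\bar X^{(i)}$ by the relative Frobenius maps. Their structure sheaves then form a chain
\[
\sO_X/p=\sO^{(0)}\supset\sO^{(1)}\supset\sO^{(2)}\supset\cdots
\]
in which $\sO^{(i-1)}/\sO^{(i)}$ is a vector bundle on $\bar X^{(i)}$. For $i\geq1$ put
\[
\sE^{(i)}=\sHom_{\sO^{(i)}}\big(\Omega_{\bar X^{(i)}/\bar R},\ \sO^{(i-1)}/\sO^{(i)}\big).
\]
On a geometric fibre this is a Frobenius twist of $\Theta\otimes\sB$.

\begin{lemm}\label{lem:injective}
Let $\sP$ be a sheaf of flat $\Lambda_l$-algebras, and let $\sP\to\sW_l$ be an algebra map inducing an isomorphism $\sP/I_1\sP\to\sW_1$. Then $\sP/I_m\sP\to\sW_m$ is injective for all $m\leq l$. On graded pieces of index $ir+j<l$, the map is the inclusion $R_j\otimes\sO^{(i)}\subset R_j\otimes\sO^{(0)}$.
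\end{lemm}
\begin{proof}
The description of the graded pieces follows from flatness and lemma~\ref{lem:filtration}(ii). These maps are injective because $\sO^{(0)}/\sO^{(i)}$ is flat over $\bar R$. The first assertion follows.
\end{proof}

For $l\geq r$, a \emph{partial lift of length $l$} is a subsheaf $\sP\subset\sW_l$ as in the lemma such that $\dt(\sP)\subset\sP_{l-r}$. Here $\sP_m=\sP/I_m\sP$ denotes the image of $\sP$ in $\sW_m$. A partial lift is the structure sheaf of a smooth $\Lambda_l$-scheme, and the only one of length $r$ is $\sO_X$.

By the lemma, the maps $\rho\colon\sO_n\to W_n(\sO_X)$ of any $\dt$-lift are injective. Hence $\dt$-lifts of $X$ have no non-trivial automorphisms, and their isomorphism classes are the compatible systems of partial lifts.

\begin{prop}\label{prop:torsor}
Let $\sP$ be a partial lift of length $l=ir+j$, with $i\geq1$. Its local extensions to partial lifts of length $l+1$ form a Zariski torsor under $R_j\otimes\sE^{(i)}$.
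\end{prop}
\begin{proof}
Two extensions $\sP'$ and $\sP''$ have a difference, defined as follows. Lift a section $x$ of $\sP$ to $x'\in\sP'$ and $x''\in\sP''$, and take the class of $x''-x'$ in $R_j\otimes(\sO^{(0)}/\sO^{(i)})$. This is a derivation in $x$, and by lemma~\ref{lem:injective} it vanishes exactly when $\sP'=\sP''$. We must show that extensions exist locally, and that the differences from a given one are exactly the derivations with values in $R_j\otimes(\sO^{(i-1)}/\sO^{(i)})$.

We may assume that $X$ is affine and $\sP$ is \'etale over $\Lambda_l[t_1,\dots,t_d]$. Let $\sC$ be its unique \'etale lift over $\Lambda_{l+1}[t_1,\dots,t_d]$. Every flat lift of $\sP$ is isomorphic to $\sC$. So every extension is the image of a $\Lambda_{l+1}$-algebra map $\iota\colon\sC\to\sW_{l+1}$ lifting $\sP\subset\sW_l$. Such maps are injective by lemma~\ref{lem:injective}. They correspond to arbitrary lifts $\iota(t_a)\in\sW_{l+1}$ of the coordinates.

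The image of $\iota$ is a partial lift if and only if
\begin{equation}\label{eq:coordinates}
\dt(\iota(t_a))\in\sP_{l+1-r}\quad\text{for all }a.
\end{equation}
Indeed, this condition says that the ring map $\sC\to W_1(\sW_{l+1-r})$ given by $x\mapsto(\iota x,\dt\iota x)$ sends the polynomial ring into the subring $W_1(\sP_{l+1-r})$. Both Witt rings are nilpotent thickenings of $\sO^{(0)}$. So, by \'etaleness, the map sends all of $\sC$ into the subring.

Since $\sP$ is a partial lift, $\dt(\iota(t_a))$ lies in $\sP_{l+1-r}+\gr^{l-r}\sW$. The failure of \eqref{eq:coordinates} is therefore measured by an element of
\[
\gr^{l-r}\sW/\gr^{l-r}\sP=R_j\otimes(\sO^{(0)}/\sO^{(i-1)}).
\]
By \eqref{eq:shift}, adding $y\in\gr^l\sW=R_j\otimes\sO^{(0)}$ to $\iota(t_a)$ adds the class of $y$ to this element. So \eqref{eq:coordinates} can be satisfied, and its solutions form a torsor under $(R_j\otimes\sO^{(i-1)})^d$, as required.
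\end{proof}

We will use the following standard consequence of cohomology and base change. Let $\sE$ be a vector bundle on a smooth proper $\bar R$-scheme, and suppose that its cohomology on every geometric fibre vanishes in degrees less than $q$, where $q\geq0$. Then $R\Gamma(\sE)$ is represented by a bounded complex of finitely generated projective modules in degrees at least $q$. In particular,
\begin{equation}\label{eq:vanishing}
H^m(R_j\otimes\sE)=0\quad\text{for }m<q.
\end{equation}

\subsection{The scheme of $\dt$-lifts}
For an $R$-algebra $R'$, let $\Lift_n(X)(R')$ be the set of partial lifts of $X_{R'}$ of length $(n+1)r$. These are subsheaves of $W_n(\sO_{X_{R'}})$. By lemma~\ref{lem:injective}, base change of the ring $W_n(R')$ makes $\Lift_n(X)$ a functor. It is a Zariski sheaf, $\Lift_0(X)=S$, and $\Lift(X)=\lim_n\Lift_n(X)$.

Fix $n\geq1$ and $\sP\in\Lift_{n-1}(X)(R)$. For an open subset $U\subset X$, let $E_U$ be the fibre of $\Lift_n(U)\to\Lift_{n-1}(U)$ over $\sP|_U$. On $\bar R$-algebras it is described by a single torsor under $\sE^{(n)}$. In general it is described by a tower of $r$ torsors, whose separate steps do not commute with base change. The next lemma deals with all the steps together.

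\begin{lemm}\label{lem:chart}
Suppose that $U$ is affine, has \'etale coordinates and has geometrically integral fibres over $S$. Then there are a projective $R$-module $N_U$ lifting $\Gamma(U,\sE^{(n)})$ and natural bijections
\[
N_U\otimes_RR'\longrightarrow E_U(R')
\]
which are isomorphisms of torsors when $pR'=0$.
\end{lemm}
\begin{proof}
A smooth algebra with geometrically integral fibres is projective as a module \cite[I, 3.3.1]{RG}. So $\Gamma(U,\sE^{(n)})$ is projective over $\bar R$, and it lifts to a projective $R$-module $N_U$.

Since $U$ is affine, proposition~\ref{prop:torsor} provides an element $\sC\in E_U(R)$. Choose \'etale coordinates $t_1,\dots,t_d$ for it. Let
\[
Q=I_{(n-1)r}\,\Gamma(U,\sP)\ \subset\ V^{n-1}W_{n-1}(\Gamma(U,\sO_X)).
\]
By flatness, $Q$ is the base change of $\Gamma(U,\sP)$ along the last ghost component $W_{n-1}(R)\to R$. So it is a flat $R$-module, its formation commutes with base change, and $\bar Q=\Gamma(U,\sO^{(n-1)})$. The coordinates give a surjection $\bar Q^d\to\bar N_U$. Choose a section of it, and lift the section to a linear map $N_U\to Q^d$.

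Given $y\in N_U\otimes R'$ with image $(y_a)\in Q^d\otimes R'$, let
\[
\iota_y\colon\sC\otimes_{W_n(R)}W_n(R')\longrightarrow W_n(\sO_{U_{R'}})
\]
be the map which lifts the inclusion of the base change of $\sP$ and sends $t_a$ to $t_a+Vy_a$. By \eqref{eq:shift} we have $\dt(\iota_y(t_a))=\dt(t_a)+y_a$. So the image of $\iota_y$ is a partial lift, by the argument given for \eqref{eq:coordinates}. This defines a natural map $N_U\otimes R'\to E_U(R')$.

If $y\equiv y'$ modulo $p^j$, where $0\leq j<r$, then the two images agree in length $nr+j$. Their difference in length $nr+j+1$ is the class of $y'-y$ in
\[
p^j(N_U\otimes R')/p^{j+1}(N_U\otimes R')=R'_j\otimes\Gamma(U,\sE^{(n)}).
\]
By proposition~\ref{prop:torsor} and induction on $j$, the map therefore induces a bijection from $N_U\otimes R'/p^j$ to the set of extensions of length $nr+j$. Take $j=r$.
\end{proof}

\begin{prop}\label{prop:representable}
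Let $X$ be smooth and proper with geometrically connected fibres. Locally on $S$, the functor $E_X$ is represented by a closed subscheme of a finite-dimensional affine space. If $H^0(X_s,\Theta\otimes\sB)=0$ for all $s$, then it is represented by a closed subscheme of $S$.
\end{prop}
\begin{proof}
After localising on $S$, we can cover $X$ by finitely many open subsets $U_a$ as in lemma~\ref{lem:chart}. Their intersections satisfy the same hypotheses. Put $N^0=\bigoplus_aN_{U_a}$ and $N^1=\bigoplus_{a<b}N_{U_a\cap U_b}$. Subtracting the two restriction maps gives natural, possibly non-linear, maps
\[
\Phi\colon N^0\otimes R'\longrightarrow N^1\otimes R'\quad\text{with}\quad E_X(R')=\Phi^{-1}(0).
\]
When $pR'=0$ we have $\Phi(y)=\Phi(0)+\partial y$, where $\partial$ is the \v Cech differential of $\sE^{(n)}$.

The \v Cech complex is a bounded complex of projective $\bar R$-modules. So it is homotopy equivalent to a bounded complex $\bar K^\bullet$ of finitely generated projective modules in non-negative degrees. We may assume that $\bar K^0$ is free, and that it is zero under the vanishing hypothesis. Let $K$ be a free $R$-module lifting $\bar K^0$. Lifting the equivalences and the homotopy gives linear maps
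\[
\alpha\colon N^0\to K,\qquad\beta\colon K\to N^0,\qquad h\colon N^1\to N^0
\]
such that $h\partial+\beta\alpha$ is the identity modulo $p$.

Put $\Psi=h\Phi+\beta\alpha$. Modulo $p$ this is a translation. For $y,z\in N^0\otimes R'$, the element $\Psi(y+tz)-\Psi(y)-tz$ of $N^0\otimes R'[t]$ therefore vanishes modulo $p$ and at $t=0$. So it is divisible by $pt$. Setting $t=p^j$ gives
\[
\Psi(y+p^jz)\equiv\Psi(y)+p^jz\pmod{p^{j+1}}.
\]
Since $p$ is nilpotent, successive approximation shows that $\Psi$ is bijective for every $R'$.

Let $g=\Psi^{-1}\beta$. If $\Phi(y)=0$, then $y=g(\alpha y)$. Hence $\alpha$ and $g$ identify $E_X(R')$ with
\[
\{v\in K\otimes R'\mid\Phi(g(v))=0,\ \alpha(g(v))=v\}.
\]
At the universal point of the affine space associated with $K$, these conditions ask for the vanishing of elements of projective modules. They therefore define a closed subscheme.
\end{proof}

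Recall that a smooth variety of dimension $d$ over $k$ with a $\dt$-lift is Frobenius split \cite{MS,AWZ}. Indeed, the map $\xi$ of section~\ref{sec:xi} is a section of the Cartier operator on closed $1$-forms. So $\wedge^d\xi$ is a section of the trace $F_*\Omega^d\to\Omega^d$, and by duality $\sO\to F_*\sO$ splits.

\begin{proof}[Proof of theorem \ref{thm:B}]
By proposition~\ref{prop:representable}, each map $\Lift_n(X)\to\Lift_{n-1}(X)$ is affine, and it is a closed immersion under the hypothesis of (ii). Passing to the limit proves representability and (ii). Under the hypothesis of (iii), each torsor in proposition~\ref{prop:torsor} has exactly one global section, by \eqref{eq:vanishing}. The same holds after any base change, which proves (iii).

Suppose that the vanishing in (i) holds and that $X_{R'}$ has a $\dt$-lift. Then all its geometric fibres have $\dt$-lifts, so (ii) applies to $X_{R'}$ and the lift is unique.

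Conversely, let $R=k$, let $(\sO_n)$ be a $\dt$-lift of $X$, and let $\sigma$ be a non-zero global section of $\sE^{(1)}$. Since $X$ is Frobenius split, $\sigma$ lifts to a map $\Omega_{X^{(1)}}\to\sO_X$. This gives an additive map $D\colon\sO_X\to\sO_X$ which kills $k$ and satisfies $D(xy)=x^pDy+y^pDx$.

Let $R'=k[\epsilon]/(\epsilon^2)$. The element $[\epsilon]$ is killed by the kernel of $W_n(R')\to k$, which contains $p$. It follows that
\[
\dt'(x)=\dt(x)+[\epsilon]D(x_0)
\]
is a second $\dt$-tower structure on $(\sO_n\otimes W_n(R'))$, where $x_0$ denotes the image of $x$ in $\sO_X$. The two resulting subsheaves of $W_1(\sO_{X_{R'}})$ differ by $\epsilon\sigma\neq0$. So $\Lift(X)(R')$ has at least two elements.
\end{proof}

\subsection{Morphisms and examples}
Call a variety over $k$ an \emph{ordinary abelian quotient} if it has a finite \'etale cover by an ordinary abelian variety.

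\begin{theo}\label{thm:universal}
Let $Y$ be a smooth proper $S$-scheme whose geometric fibres are ordinary abelian quotients. Then $Y$ has a unique $\dt$-lift $\wt Y$. For every $\dt$-lift $\wt X$ of a smooth proper $S$-scheme $X$, the restriction map
\[
\Hom_{\dt_{W(S)}}(\wt X,\wt Y)\longrightarrow\Hom_S(X,Y)
\]
is bijective.
\end{theo}
\begin{proof}
A connected finite \'etale cover of an ordinary abelian variety is again one. So $Y_s$ has a Galois cover by an ordinary abelian variety. On this cover $\Theta$ is trivial, and $\sB$ is acyclic because the Frobenius is bijective on $H^*(\sO)$. By the Hochschild--Serre spectral sequence, $\Theta\otimes\sB$ is acyclic on $Y_s$. So theorem~\ref{thm:B}(iii) applies.

Write $\sP^X_l$ and $\sP^Y_l$ for the partial lifts. By the naturality and injectivity of $\rho$, a morphism $f\colon X\to Y$ has at most one lift to a $\dt$-morphism. It has one exactly when the induced map $f^*$ on Witt vectors sends $\sP^Y_l$ into $\sP^X_l$ for all $l$.

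This holds for $l=r$. Suppose that it holds for $l=ir+j$. For $y\in\sP^Y_{l+1}$ we can write locally $f^*y=x+z$, with $x\in\sP^X_{l+1}$ and $z\in R_j\otimes\sO_X^{(0)}$. Both $\dt(f^*y)=f^*\dt(y)$ and $\dt(x)$ lie in $\sP^X_{l+1-r}$. So $z\in R_j\otimes\sO_X^{(i-1)}$ by \eqref{eq:shift}. The class of $z$ modulo $R_j\otimes\sO_X^{(i)}$ is a derivation in $y$, and hence a global section of
\[
R_j\otimes\sHom\big(f^{(i)*}\Omega_{\bar Y^{(i)}},\ \sO_X^{(i-1)}/\sO_X^{(i)}\big).
\]
We must show that it vanishes. By \eqref{eq:vanishing} it suffices to prove that $H^0(X_s,f^*\Theta_Y\otimes\sB)=0$. After passing to a finite \'etale cover of $X_s$, we may assume that $f^*\Theta_Y$ is trivial. The cover has a $\dt$-lift, so it is Frobenius split. As it is also proper, $H^0(\sB)=0$.
\end{proof}

Among smooth projective varieties, no others have this universal property.

\begin{prop}
Let $\wt Y$ be a $\dt$-lift of a smooth projective variety $Y$ over $k$. Suppose that every morphism $\mathbf P^1\to Y$ lifts to a $\dt$-morphism from every $\dt$-lift of $\mathbf P^1$. Then $Y$ is an ordinary abelian quotient.
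\end{prop}
\begin{proof}
Suppose that $f\colon\mathbf P^1\to Y$ is birational onto its image. Then $f^*\Omega_Y\to\Omega_{\mathbf P^1}$ is generically surjective, so the operator $\xi$ of any $\dt$-lift of $\mathbf P^1$ is determined by that of $\wt Y$. But the lifts with $\dt(t)=0$ and with $\dt(t-1)=0$ have $\xi(dt)=t^{p-1}dt$ and $\xi(dt)=(t-1)^{p-1}dt$ respectively. So $Y$ contains no rational curve, and $K_Y$ is nef by Mori's theorem \cite{Mori}.

The non-zero section $\det\xi$ of $\sO((1-p)K_Y)$ therefore vanishes nowhere, and $F^*\Omega_Y\cong\Omega_Y$. By \cite{LS}, the bundle $\Omega_Y$ becomes trivial on a finite \'etale cover. That cover is Frobenius split, so it is an ordinary abelian quotient by \cite[Lemma 1.1 and Theorem 1]{MS}.
\end{proof}

\begin{exmp}\label{ex:ruled}
Existence and uniqueness hold more widely than the universal property. Let $A$ be an ordinary abelian variety of dimension $g$ over $k$. Let $\sL\in\mathrm{Pic}^0(A)$ satisfy $\sL^j\not\cong\sO$ for $1\leq j\leq p$. Put $X=\mathbf P(\sO\oplus\sL)$, and let $D$ be the sum of its two distinguished sections. There is an exact sequence
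\[
0\to\sO(D)\to\Theta\to\sO^g\to0 .
\]
For $1\leq j\leq p$ the sheaf $\sO(jD)/\sO((j-1)D)$ is the sum of $\sL^j$ and $\sL^{-j}$ on the two sections, and so it is acyclic. Hence $\sO(D)$ and $\sO(pD)$ have the same cohomology as $\sO_X$, namely $H^*(A,\sO_A)$, on which the Frobenius is bijective.

It follows that $H^*(\Theta)\to H^*(F^*\Theta)$ is bijective, which means that $\Theta\otimes\sB$ is acyclic. Every smooth proper family with geometric fibres of this form therefore has a unique $\dt$-lift.
\end{exmp}

\section{Algebraisation}

An abelian scheme need not have a polarisation \cite[XII]{Raynaud}, so theorem~\ref{thm:C} cannot be proved by algebraising a point of a moduli space. We first treat morphisms, and then construct the abelian scheme by patching along conductors.

\subsection{Algebraisation of morphisms}

\begin{lemm}\label{lem:maps}
Let $X$ be a proper flat $W(R)$-scheme of finite presentation, and let $Y$ be a separated $W(R)$-scheme of finite presentation. Then
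\[
\Hom_{W(R)}(X,Y)=\lim_n\Hom_{W_n(R)}(X_{W_n(R)},Y_{W_n(R)}).
\]
\end{lemm}
\begin{proof}
The functor of morphisms from $X$ to $Y$ is a separated algebraic space $H$, open in the Hilbert space of $X\times Y$. The schemes $\Spec(W_n(R))$ all have the same points, so a compatible family of $W_n(R)$-points of $H$ lies in a quasi-compact open subspace. So does any pair of $W(R)$-points. For a quasi-compact quasi-separated algebraic space $H'$ we have $H'(W(R))=\lim_nH'(W_n(R))$, by Bhatt's theorem \cite[Theorem 1.1 and Remark 4.3]{Bhatt}.
\end{proof}

\subsection{Patching}
A \emph{Milnor square} is a fibre product of rings $\Lambda=\Lambda'\times_{\Lambda''}\Lambda^\flat$ in which $\Lambda'\to\Lambda''$ is surjective. We use two facts about such squares. First, $\Spec(\Lambda)$ is the pushout of the other three spectra in the category of quasi-separated algebraic spaces. Second, base change identifies smooth, quasi-compact, quasi-separated algebraic spaces over $\Lambda$ with pairs of such spaces over $\Lambda'$ and $\Lambda^\flat$, equipped with an isomorphism over $\Lambda''$. The affine theory is due to Ferrand \cite{Ferrand}. For the properties of these pushouts of algebraic spaces see \cite{TT}, and for their existence in the quasi-separated case see \cite[Theorem 1.8]{AHHR}.

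\begin{lemm}\label{lem:patch}
Base change identifies abelian schemes over $\Lambda$ with pairs of abelian schemes over $\Lambda'$ and $\Lambda^\flat$, equipped with an isomorphism over $\Lambda''$.
\end{lemm}
\begin{proof}
Such a pair gives a smooth, quasi-compact, quasi-separated group space $\sA$ over $\Lambda$ whose fibres are abelian varieties. It suffices to show that $\sA$ is proper, for it is then a scheme by Raynaud's theorem \cite[I, 1.9]{FC}.

Let $\Lambda\to O$ be a map to a valuation ring with fraction field $K$. We show that $\sA(O)=\sA(K)$. This is clear if the map factors through $\Lambda'$ or $\Lambda^\flat$, so suppose that it does not. Let $J$ be the kernel of $\Lambda\to\Lambda^\flat$, which is also an ideal of $\Lambda'$. Some $a\in J$ has non-zero image in $O$. Since $\Lambda[1/a]=\Lambda'[1/a]$, we obtain a map $\Lambda'\to K$.

The subring of $K$ generated by $O$ and the image of $\Lambda'$ is a localisation $O_{\mathfrak p}\neq O$. Now $JO$ is an ideal of $O_{\mathfrak p}$, and it is a proper ideal because it is contained in $O$. So $JO\subset\mathfrak p$. Thus $O_{\mathfrak p}$ is a $\Lambda'$-algebra and $O/\mathfrak p$ is a $\Lambda^\flat$-algebra, and $\sA$ is proper over each of them. Since $O=O_{\mathfrak p}\times_{\kappa(\mathfrak p)}O/\mathfrak p$ is itself a Milnor square, we get
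\[
\sA(O)=\sA(O_{\mathfrak p})\times_{\sA(\kappa(\mathfrak p))}\sA(O/\mathfrak p)=\sA(O_{\mathfrak p})=\sA(K).\qedhere
\]
\end{proof}

\subsection{Algebraisation of the canonical lift}

\begin{proof}[Proof of theorem \ref{thm:C}]
By lemma~\ref{lem:maps}, an algebraisation of $\wt A$ is unique up to unique isomorphism. Canonical lifts commute with base change, and $A$ descends to an ordinary abelian scheme over a finitely generated subring. So for existence we may assume that $R$ is finitely generated. We argue by induction on its dimension, starting with the zero ring.

Suppose first that $R_{\mathrm{red}}$ is normal. Then $A$ has a polarisation over $R_{\mathrm{red}}$ \cite[XI, 1.4]{Raynaud}. Its product with a large power of $p$ lifts to $R$ \cite[1.1.3]{Katz}, and the lift is a polarisation because this is a condition on fibres. The canonical lift of a polarised ordinary abelian scheme is algebraisable by \cite[6.2.1]{BG}.

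In general, let $Q$ be the product of the local rings of $R$ at its minimal primes. The normalisation of $R_{\mathrm{red}}$ is a finite $R$-subalgebra of $Q_{\mathrm{red}}$. Lift finitely many generators of it to $Q$, and let $R'\subset Q$ be the $R$-algebra generated by the lifts. Then $R'$ is finite over $R$ and $R'_{\mathrm{red}}$ is normal. The kernel and cokernel of $R\to R'$ are killed by an element $f$ lying in no minimal prime.

Let $\mathfrak c\subset R$ be the inverse image of $fR'$, and put $I=f\mathfrak c$. Then $I$ maps onto the ideal $f^2R'$. This map is injective: if $fc$ maps to zero, then so does $c$, because $f$ is a unit in $Q$, and hence $fc=0$. So
\[
R=R'\times_{R'/I}R/I
\]
is a Milnor square. Also $\dim R/I<\dim R$, because $f^2\in I$.

The functors $W$ and $W_n$ preserve Milnor squares, as one sees on components. The canonical lift is algebraisable over $W(R')$ by the first case, and over $W(R/I)$ by induction. By uniqueness, the two algebraisations agree over $W(R'/I)$. Lemma~\ref{lem:patch} now gives an abelian scheme $\sA$ over $W(R)$. The same lemma, applied over each $W_n(R)$, identifies its restriction to $W(S)$ with $\wt A$.

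It remains to treat the $\dt$-structure. Let $J^m(\sA)$ be the $m$-th jet space relative to $W(R)$, so that $J^m(\sA)(C)=\sA(W_m(C))$ for a $W(R)$-algebra $C$. By \cite[2.6.1--2.6.2]{BG} it is affine over a product of abelian schemes. It is of finite presentation because $W_m$ commutes with filtered colimits. The same arguments apply to the iterated jet spaces. So all of these are admissible targets in lemma~\ref{lem:maps}.

A $\dt_{W(R)}$-structure compatible with the group law is a compatible family of homomorphic sections $\sA\to J^m(\sA)$ satisfying the coassociativity identities \cite[1.6--1.7]{BG}. The $\dt$-structure of $\wt A$ gives such sections over every $W_n(R)$. By lemma~\ref{lem:maps} they algebraise uniquely and the identities continue to hold.

Finally, any other such lift of $A$ restricts to a $\dt$-group over $W(S)$. By theorem~\ref{thm:A} this is uniquely isomorphic to $\wt A$. By lemma~\ref{lem:maps} the isomorphism algebraises and respects the $\dt$-structures.
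\end{proof}

\end{document}
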